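\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wS}{\widetilde{S}}

\begin{document}
\begin{center}
\textbf{\Large A Short Proof for the 2-Adic Complexity of the Ding-Helleseth-Martinsen Binary Sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}-We give a short, self-contained proof of the theorem of Zhang, Zhang, Yang and Feng on the 2-adic complexity of the Ding-Helleseth-Martinsen (DHM) sequences of period $2q$. Apart from a factor 3, the relevant greatest common divisor divides a norm which is less than $q^2$ and congruent to 0 or 1 modulo $q$. This forces it to be 1, or else a prime equal to the norm. No cyclotomic numbers are used, and all the sequences are treated at once.

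\noindent\textbf{keywords}-binary sequences, 2-adic complexity, Ding-Helleseth-Martinsen sequences, Gauss periods, norm

\section{Introduction}

For a binary sequence $S=\{s_k\}_{k=0}^{\infty}$ of period $N$, put $S(x)=\sum_{k=0}^{N-1}s_kx^k\in\Z[x]$. The 2-adic complexity
\[
C_2(S)=\log_2\frac{2^N-1}{d},\qquad d=\gcd(S(2),2^N-1),
\]
measures the size of the smallest feedback with carry shift register producing $S$ \cite{KG}.

Tian and Qi \cite{TQ} proved that $d=1$ for $m$-sequences. Xiong, Qu and Li \cite{XQL} extended this to all known sequences with ideal autocorrelation, and to the Legendre and Ding-Helleseth-Lam sequences, by showing that $d$ divides a circulant determinant. Hu \cite{Hu} simplified the ideal case. As noted in \cite{XQL}, the determinant method fails for the Ding-Helleseth-Martinsen (DHM) sequences \cite{DHM}, of period $N=2q$, because the determinant vanishes.

The DHM sequences were settled by Zhang, Zhang, Yang and Feng \cite[Theorems 4.2 and 4.4]{ZZYF}. They start from the table of cyclotomic numbers of order four and derive a multiplication table for Gauss periods valued in $\Z_{2^N-1}$. They then bound $d$ by going through the defining triples $(i,j,l)$, modulo $2^q-1$ and modulo $2^q+1$. Two further arithmetic lemmas turn the bounds into exact values.

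In this paper we prove both theorems without the tables and without going through the triples. At a primitive $q$-th or $2q$-th root of unity, every DHM polynomial takes a value of one shape, $\eps+\eta_\lambda-\eta_\mu$, where $\eps\in\{0,\pm1\}$ and $\eta_\lambda,\eta_\mu$ are Gauss periods. The norm $n$ of this number satisfies
\[
0<n<q^2,\qquad n\equiv\eps^2\pmod q.
\]
A prime $p\ne3$ dividing $d$ divides such a norm, and $p\equiv1\pmod q$. So $n/p$ lies strictly between $0$ and $q$ and is congruent to $\eps^2$. Hence $\eps\ne0$ and $n=p$. This one step gives the bounds, the exact value and the primality condition together. We assume only two textbook facts: the $q$-th cyclotomic polynomial is irreducible, and a prime $q\equiv1\pmod4$ is a sum of two squares in an essentially unique way.

Several ingredients come from earlier work. Treating the factors $2^q\pm1$ separately and expressing the sequences by Gauss periods follows \cite{ZZYF}. Multiplying conjugate values, and comparing a cofactor with $q$, both occur for sequences of prime period in \cite[Lemma 10 and Theorem 4]{XQL}. To our recollection, products of four related values are also used for cyclotomic sequences of order four in \cite{SYL}, whose text we have not been able to compare. Lemma \ref{gauss} is classical (see \cite{BEW}), and we include its proof. Our contribution is the short route to the theorem.

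Section 2 defines the sequences and computes the norm. Section 3 reduces the 2-adic complexity to this norm, and Section 4 reads off the exact values.

\section{Preliminaries}

\subsection{The DHM sequences}

Throughout, $q=s^2+4t^2\equiv5\pmod8$ is a prime, $N=2q$, and $\theta$ is any generator of $\F_q^*$. The integers $s,t$ are unique up to sign. Put $D_\lambda=\theta^\lambda\langle\theta^4\rangle$, with subscripts read modulo 4.

\begin{definition}
Let $(i,j,l,h)$ be a permutation of $(0,1,2,3)$. The sequence $S=S(i,j,l)$ of period $N$ has $s_k=1$ exactly when
\[
k\text{ is even and }k\bmod q\in D_i\cup D_j,\quad\text{or}\quad
k\text{ is odd and }k\bmod q\in D_l\cup D_j.
\]
The sequence $\wS=\wS(i,j,l)$ is obtained by changing the terms with $N\mid k$ from 0 to 1, so that $\wS(x)=S(x)+1$.
\end{definition}

The theorems of \cite{ZZYF} concern the following triples $(i,j,l)$, which come from the optimal autocorrelation constructions of \cite{DHM}.
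\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $t=1$ & $s=1$\\ \hline
$S$ & $(0,1,3),\ (0,2,1)$ & $(1,0,3),\ (0,1,2)$\\ \hline
$\wS$ & $(0,1,3),\ (0,2,3),$ & $(0,1,2),\ (0,3,2),$\\
 & $(1,2,0),\ (1,3,0)$ & $(1,0,3),\ (1,2,3)$\\ \hline
\end{tabular}
\end{center}
Every entry satisfies the condition
\begin{equation}\label{H}
i-l\text{ is odd and }t^2=1,\qquad\text{or}\qquad i-l\text{ is even and }s^2=1,
\end{equation}
and this is all that we use. The signs of $s$ and $t$ play no part in \eqref{H}, so we are free to choose them below.

\subsection{Gauss periods of order four}

Let $\zeta$ be a complex primitive $q$-th root of unity and $\Phi(x)=1+x+\dots+x^{q-1}$. Since $\Phi$ is irreducible, $\Z[\zeta]\cong\Z[x]/(\Phi)$. This ring has the $\Z$-basis $\zeta,\zeta^2,\dots,\zeta^{q-1}$, which the automorphism $\sigma:\zeta\mapsto\zeta^\theta$ permutes in a single cycle. Put
\[
\eta_\lambda=\sum_{a\in D_\lambda}\zeta^a,\qquad
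u=\eta_0-\eta_2,\qquad v=\eta_1-\eta_3,\qquad G=\eta_0-\eta_1+\eta_2-\eta_3.
\]
Then $\sum_\lambda\eta_\lambda=-1$ and $\sigma(\eta_\lambda)=\eta_{\lambda+1}$, so $\sigma(u)=v$, $\sigma(v)=-u$ and $\sigma(G)=-G$. Comparing coefficients in the basis shows that, for $w\in\Z[\zeta]$,
\begin{equation}\label{eig}
\sigma(w)=w\ \Longrightarrow\ w\in\Z,\qquad\qquad
\sigma(w)=-w\ \Longrightarrow\ w\in\Z G.
\end{equation}
As $q\equiv5\pmod8$, we have $-1=\theta^{(q-1)/2}\in D_2$, so $\overline{\eta_\lambda}=\eta_{\lambda+2}$. Thus $G$ is real, and $u,v$ are purely imaginary.

\begin{lemma}\label{gauss}
With a suitable choice of the signs of $s$ and $t$,
\[
G^2=q,\qquad u^2+v^2=-q,\qquad u^2-v^2=sG,\qquad uv=tG.
\]
\end{lemma}

\begin{proof}
For a nontrivial character $\chi$ of $\F_q^*$,
\[
\Big|\sum_{a\ne0}\chi(a)\zeta^a\Big|^2=\sum_{c\ne0}\chi(c)\sum_{b\ne0}\zeta^{(c-1)b}=(q-1)-\sum_{c\ne0,1}\chi(c)=q.
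\]
Taking $\chi(\theta)=-1$ gives $G^2=q$. Taking $\chi(\theta)=\sqrt{-1}$ gives $q=|u+\sqrt{-1}\,v|^2=-u^2-v^2$.

Since $\sigma$ negates $u^2-v^2$ and $uv$, \eqref{eig} gives $u^2-v^2=AG$ and $uv=BG$ with $A,B\in\Z$. The identity $(u^2+v^2)^2=(u^2-v^2)^2+4(uv)^2$ now reads $q^2=q(A^2+4B^2)$. Hence $A=\pm s$ and $B=\pm t$.
\end{proof}

\subsection{The norm of $\eps+\eta_\lambda-\eta_\mu$}

\begin{lemma}\label{norm}
Let $\alpha=\eps+\eta_\lambda-\eta_\mu$, where $\eps\in\{0,\pm1\}$ and $\lambda\not\equiv\mu\pmod4$. Then $\Nm(\alpha)=\alpha\,\sigma(\alpha)\,\sigma^2(\alpha)\,\sigma^3(\alpha)$ is an integer, and
\begin{equation}\label{nf}
4\Nm(\alpha)=(q+2\eps^2)^2-qc^2,\qquad
c=\begin{cases}s,&\lambda-\mu\text{ even},\\ t\pm2\eps,&\lambda-\mu\text{ odd},\end{cases}
\end{equation}
for one of the two signs. In particular, $0<\Nm(\alpha)<q^2$ and $\Nm(\alpha)\equiv\eps^2\pmod q$.
\end{lemma}

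\begin{proof}
As $\sigma^4(\alpha)=\alpha$, the product is fixed by $\sigma$, so it is an integer by \eqref{eig}. It does not change when $\alpha$ is replaced by $\sigma(\alpha)$ or $-\alpha$. After possibly changing the sign of $\eps$, we may therefore assume that $(\lambda,\mu)=(0,2)$ or $(0,1)$, that is,
\[
\alpha=\eps+u\qquad\text{or}\qquad 2\alpha=(2\eps+G)+(u-v).
\]
These are decompositions into real and imaginary parts. By Lemma \ref{gauss} we get, respectively,
\begin{align*}
2|\alpha|^2&=2\eps^2-2u^2=q+2\eps^2-sG,\\
2|\alpha|^2&=\tfrac12\big[(2\eps+G)^2-(u-v)^2\big]=q+2\eps^2+(t+2\eps)G.
\end{align*}
Since $\sigma^2(\alpha)=\overline\alpha$, we have $\Nm(\alpha)=|\alpha|^2\,\sigma(|\alpha|^2)$. With $\sigma(G)=-G$ and $G^2=q$, this gives \eqref{nf}.

Finally, $\Nm(\alpha)=|\alpha|^2|\sigma(\alpha)|^2\ge0$, and \eqref{nf} is nonzero because $\sqrt q$ is irrational. The upper bound and the congruence are immediate from \eqref{nf}.
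\end{proof}

\section{Reduction of $C_2(S)$ and $C_2(\wS)$ to a Norm}

We have $\Phi(2)=2^q-1$ and $\Phi(-2)=(2^q+1)/3$. Modulo 3 these are congruent to $\Phi(-1)=1$ and $\Phi(1)=q$, so neither is divisible by 3. Thus
\begin{equation}\label{fac}
2^N-1=3\cdot\Phi(2)\cdot\Phi(-2)
\end{equation}
is a product of pairwise coprime factors. One lemma handles the last two.

\begin{lemma}\label{key}
Let $P\in\Z[x]$ and $\delta=\pm1$. Suppose that $P(\delta\zeta)=\alpha=\eps+\eta_\lambda-\eta_\mu$ is as in Lemma \ref{norm}, and put $e=\gcd(P(2),\Phi(2\delta))$. If $e>1$, then $\eps\ne0$, and $e=\Nm(\alpha)$ is a prime greater than $q$.
\end{lemma}

\begin{proof}
Since $e\mid\Phi(2\delta)$, there is a ring homomorphism $\Z[\zeta]\to\Z/e\Z$ with $\zeta\mapsto2\delta$. It sends $\alpha=P(\delta\zeta)$ to $P(2)=0$. The integer $n=\Nm(\alpha)$ is a multiple of $\alpha$ in $\Z[\zeta]$, so $e\mid n$.

Let $p$ be a prime factor of $e$. Then $(2\delta)^q\equiv1\pmod p$, while $2\delta\not\equiv1\pmod p$ because $p\ne3$. So $2\delta$ has order $q$ modulo $p$. Hence $p\equiv1\pmod q$, and $p>q$. By Lemma \ref{norm},
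\[
0<n/p<q,\qquad n/p\equiv\eps^2\pmod q.
\]
This forces $\eps^2=1$ and $n=p$. As $p\mid e\mid n$, we get $e=n=p$.
\end{proof}

\begin{theorem}\label{red}
Let $S=S(i,j,l)$ and $\wS=\wS(i,j,l)$, and put $e=\gcd(S(2),\Phi(2))$ and $\widetilde e=\gcd(\wS(2),\Phi(-2))$. Then
\[
C_2(S)=\log_2\frac{2^N-1}{3e},\qquad C_2(\wS)=\log_2\frac{2^N-1}{\widetilde e}.
\]
If $e>1$, then $e=\Nm(-1+\eta_j-\eta_h)$ is a prime greater than $q$. If $\widetilde e>1$, then $\widetilde e=\Nm(1+\eta_i-\eta_l)$ is a prime greater than $q$.
\end{theorem}

\begin{proof}
One period of $S$ has as many ones in even positions as in odd positions. So $S(2)\equiv S(-1)=0\pmod3$ and $\wS(2)\equiv1\pmod3$.

By the Chinese remainder theorem, $S(\pm\zeta)=(\eta_i+\eta_j)\pm(\eta_l+\eta_j)$. Since $\sum_\lambda\eta_\lambda=-1$, this gives
\begin{equation}\label{val}
\begin{aligned}
S(\zeta)&=-1+\eta_j-\eta_h,&\qquad S(-\zeta)&=\eta_i-\eta_l,\\
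\wS(\zeta)&=\eta_j-\eta_h,&\qquad \wS(-\zeta)&=1+\eta_i-\eta_l.
\end{aligned}
\end{equation}
Apply Lemma \ref{key} to these four values. The two with $\eps=0$ show that $S(2)$ is prime to $\Phi(-2)$ and that $\wS(2)$ is prime to $\Phi(2)$. The formulas for $C_2$ now follow from \eqref{fac}. The other two values give the statements on $e$ and $\widetilde e$.
\end{proof}

\section{Exact Values of $C_2(S)$ and $C_2(\wS)$}

The following result contains \cite[Theorems 4.2 and 4.4]{ZZYF}.

\begin{theorem}\label{main}
Let $q=s^2+4t^2\equiv5\pmod8$ be a prime, $N=2q$ and $D=\frac14(q^2+3q+4)$. Let $S=S(i,j,l)$ and $\wS=\wS(i,j,l)$, where \eqref{H} holds.
\begin{enumerate}
\item[(1)] If $D$ is prime, $2^q\equiv1\pmod D$ and $D\mid S(2)$, then $C_2(S)=\log_2\frac{2^N-1}{3D}$. Otherwise $C_2(S)=\log_2\frac{2^N-1}{3}$.
\item[(2)] If $D$ is prime, $2^q\equiv-1\pmod D$ and $D\mid\wS(2)$, then $C_2(\wS)=\log_2\frac{2^N-1}{D}$. Otherwise $C_2(\wS)=\log_2(2^N-1)$.
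\end{enumerate}
\end{theorem}

\begin{proof}
Since $i+j+l+h=6$, the differences $j-h$ and $i-l$ have the same parity. By \eqref{H}, each of the two norms in Theorem \ref{red} is therefore given by \eqref{nf} with $\eps^2=1$ and $c^2\in\{1,9\}$. So it equals
\[
\frac{(q+2)^2-q}{4}=D\qquad\text{or}\qquad\frac{(q+2)^2-9q}{4}=\frac{q-1}{4}\,(q-4).
\]
The second number has no prime factor greater than $q$. Hence each of $e$ and $\widetilde e$ is either 1 or $D$, and in the latter case $D$ is prime.

Thus $e=D$ implies the three conditions in (1), and $\widetilde e=D$ implies those in (2). Conversely, the conditions in (1), or in (2), make $D>3$ a prime factor of $\gcd(S(2),2^N-1)=3e$, or of $\gcd(\wS(2),2^N-1)=\widetilde e$. This excludes the value 1.
\end{proof}

\noindent\textbf{Remark} Condition \eqref{H} is needed only to identify the norm with $D$. Theorem \ref{red} holds for every prime $q\equiv5\pmod8$, every generator $\theta$ and all 24 triples $(i,j,l)$.

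\medskip
An example with $\widetilde e=D=11$, for $q=5$, is given in \cite{ZZYF}. We close with one in which $e=D$. Its triple satisfies \eqref{H} but is not in the table of Section 2.

\medskip
\noindent\textbf{Example} Take $q=29=5^2+4$, $\theta=2$ and $(i,j,l,h)=(1,0,2,3)$. Then $D=233$ is a prime factor of $2^{29}-1$, and
\[
D_0=\{1,7,16,20,23,24,25\},\qquad D_3=\{8,10,12,15,18,26,27\}.
\]
The homomorphism $\Z[\zeta]\to\Z/233\Z$ with $\zeta\mapsto2$ sends $\eta_0$ to 98 and $\eta_3$ to 97. By \eqref{val}, $S(2)\equiv-1+98-97=0\pmod{233}$. Hence $C_2(S)=\log_2\frac{2^{58}-1}{3\cdot233}$.

\end{document}
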